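\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title[Uniqueness for KdV equations]
{A short proof of uniqueness from decay at two times for the $k$-generalized KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note deals with real valued solutions of the $k$-generalized Korteweg--de Vries equations
\begin{equation}
\label{1.1}
\p_t u+\p_x^3u+u^k\p_xu=0,\qquad (x,t)\in\rr\times[0,1],\qquad k\in\mathbb Z^+.
\end{equation}
The question is how fast the difference of two distinct solutions can decay, as $x\to+\infty$, at both times $t=0$ and $t=1$.

The first answers concerned supports. Using inverse scattering, B. Zhang \cite{Zh} showed that a nonzero solution of the KdV equation cannot vanish on the same half-line at two times. Kenig, Ponce and Vega \cite{KPV1}, \cite{KPV2} obtained this for every $k$, and then for differences of solutions.

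Escauriaza, Kenig, Ponce and Vega replaced vanishing by decay. Their main theorem \cite[Theorem 1.1]{EKPV1} concerns solutions $u_1,u_2\in C([0,1]:H^2(\rr)\cap L^2(|x|^2dx))$, which for $k=1$ must also lie in $C([0,1]:H^3(\rr))$. It says that $u_1\equiv u_2$ provided that, at $t=0$ and $t=1$, the difference belongs to $H^1(e^{ax_+^{3/2}}dx)$ for every $a>0$. Here $x_+=\max\{x,0\}$.

The proof in \cite{EKPV1} compares two bounds for $u_1-u_2$ on a distant box $[R-1,R]\times[0,1]$. The upper bound comes from Carleman estimates in mixed spaces $L^p_xL^q_t$, which rest on Strichartz and smoothing estimates and on Littlewood--Paley interpolation. The lower bound comes from another Carleman estimate, with a quadratic weight, and a localization argument. The same scheme was later applied to equations of higher order \cite{Da}, \cite{Is} and to the Zakharov--Kuznetsov equation \cite{BIM}, \cite{CFL}. Its most economical form known to us, as in Isaza \cite{Is}, needs only the exponents $1,2,\infty$. It still uses both kinds of Carleman estimates, and polynomial decay of the solutions.

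We give a proof that uses only integration by parts and one weight, which is linear in $x$. It yields the following statement.

\begin{theorem}
\label{T1}
Let $k\in\mathbb Z^+$ and let $u_1,u_2\in C([0,1]:H^2(\rr))$ solve \eqref{1.1}. If
\begin{equation}
\label{1.2}
u_1(\cdot,0)-u_2(\cdot,0),\quad u_1(\cdot,1)-u_2(\cdot,1)\in L^2(e^{5x_+^{3/2}}dx),
\end{equation}
then $u_1\equiv u_2$.
\end{theorem}

\noindent\underline{Remarks}
\vskip.1in

a) Theorem \ref{T1} contains \cite[Theorem 1.1]{EKPV1}. The weight $|x|^2$, the $H^3$ assumption and the decay of the derivative are not needed, and the single value $a=5$ suffices. We do not claim that this value is optimal. A version with an unspecified constant in place of $5$, for solutions in $H^4\cap L^2(|x|^2dx)$, is stated in \cite[Theorem 1]{EKPV4}.

b) The change of variables $(x,t)\mapsto(-x,1-t)$ preserves \eqref{1.1}, so $x_+$ may be replaced by $x_-=\max\{-x,0\}$.

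c) The idea is to conjugate $\p_t+\p_x^3$ by $e^{\beta(t)x+\gamma(t)}$, with the \emph{increasing} slope $\beta=2\lambda/(2-t)$. For a suitable $\gamma$, the symmetric part of the conjugated operator is a multiple of a translate of $x-3t\p_x^2$, which commutes with $\p_t+\p_x^3$. The commutator in Carleman's method then reduces to the positive number $3\beta^2$. Moreover, this $\gamma$ vanishes at $t=0,1$ and is positive, of size $\lambda^3$, in between. The gain $e^{\gamma}$ beats the size of the weighted data, and letting $\lambda\to\infty$ gives $u_1=u_2$ directly.

d) Several ingredients are borrowed. The energy estimate of section 2 and the use of $x-3t\p_x^2$ go back to Kato \cite{Ka}; for that section see also \cite{ILP}, \cite{Is}. Differentiating the quadratic form of the symmetric part is the basic step of the convexity method of \cite{EKPV2}, \cite{EKPV3}, which was applied to equations of KdV type in \cite{KPV3}. The closest antecedent of our weight is in \cite{EKPV2}, where linear weights whose slope is the reciprocal of an affine function of $t$ give logarithmic convexity for free Schr\"odinger waves. What we add is that for $\p_t+\p_x^3$ such weights come with the gain $e^\gamma$, and that this gain proves uniqueness.

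e) As in \cite{EKPV1}, the nonlinearity enters only through the linear equation
\begin{equation}
\label{1.3}
\p_tw+\p_x^3w+a_1(x,t)\p_xw+a_0(x,t)w=0
\end{equation}
satisfied by $w=u_1-u_2$. We shall deduce Theorem \ref{T1} from the next result.

\begin{theorem}
\label{T2}
Let $a_0,\,a_1,\,\p_xa_1\in L^\infty(\rr\times[0,1])$, and let $w\in C([0,1]:H^2(\rr))$ solve \eqref{1.3}. If $w(\cdot,0),\,w(\cdot,1)\in L^2(e^{5x_+^{3/2}}dx)$, then $w\equiv0$.
\end{theorem}

This is not comparable with the linear result \cite[Theorem 1.3]{EKPV1}, which we neither use nor reprove. That result allows a second order term and does not involve $\p_xa_1$, but it requires the coefficients to decay in $x$.

Section 2 shows that exponential decay persists forward in time. Section 3 contains the Carleman estimate, and section 4 the proofs of the two theorems. Throughout, functions are real valued, equations hold in the sense of distributions, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2(\rr)$.

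\section{Upper Estimates}

For $b\ge0$ we write
$$
N_b(t)=\int e^{bx}\,w^2(x,t)\,dx.
$$

\begin{lemma}
\label{L2}
Let $w\in C([0,1]:H^2(\rr))$ solve \eqref{1.3}, with $|a_0|,\,|a_1|,\,|\p_xa_1|\le M$. Then
\begin{equation}
\label{2.1}
N_b(t)\le e^{b^3+M(b+3)}N_b(0),\qquad b\ge0,\quad t\in[0,1].
\end{equation}
Also, if $w(\cdot,t_0)=0$ for some $t_0\in[0,1]$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Let $p=p(x)$ be smooth and bounded, with bounded derivatives. Since $\p_tw\in L^\infty([0,1]:H^{-1})$, the function $\int pw^2dx$ is Lipschitz in $t$, and we may pair \eqref{1.3} with $2pw$. Integrating by parts we get, for almost every $t$,
\begin{equation}
\label{2.2}
\frac{d}{dt}\int pw^2dx+3\int p'(\p_xw)^2dx=\int\big(p'''+\p_x(a_1p)-2a_0p\big)w^2dx.
\end{equation}
For $p=1$ this gives $|N_0'|\le3MN_0$, which proves the last assertion.

Next take $p=e^{bx}/(1+\epsilon e^{bx})$ with $\epsilon>0$. Setting $\sigma=\epsilon p\in(0,1)$, one has
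$$
p'=b(1-\sigma)p,\qquad p'''=b^2\big(1-6\sigma(1-\sigma)\big)p',
$$
so that $0\le p'\le bp$ and $p'''\le b^3p$. The right side of \eqref{2.2} is therefore at most $(b^3+M(b+3))\int pw^2dx$. Gronwall's inequality and monotone convergence as $\epsilon\downarrow0$ give \eqref{2.1}.
\end{proof}

Exponential decay passes to the first derivative. Indeed, if $b\ge0$, $h\in H^2(\rr)$ and $e^{2bx}h\in L^2(\rr)$, then $e^{bx}h\in H^1(\rr)$ and
\begin{equation}
\label{2.3}
\|(e^{bx}h)'\|^2=b^2\|e^{bx}h\|^2-\langle e^{2bx}h,h''\rangle
\le b^2\|e^{bx}h\|^2+\|e^{2bx}h\|\,\|h''\|.
\end{equation}
For compactly supported $h$ this is an integration by parts. The general case follows by approximating $h$ in $H^2\cap L^2(e^{4bx}dx)$ by $\chi(x/n)h$, where $\chi\in C_0^\infty(\rr)$ equals $1$ near $0$.

\section{Lower Bounds}

We now bound a weighted norm of $Pw$ from below, where $P=\p_t+\p_x^3$. For $\lambda\ge1$ and $t\in[0,1]$ let
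\begin{equation}
\label{3.1}
\beta(t)=\frac{2\lambda}{2-t},\qquad
\gamma(t)=\lambda(\beta-\lambda)(2\lambda-\beta),\qquad
\phi(x,t)=\beta x+\gamma .
\end{equation}
The slope $\beta$ increases from $\lambda$ to $2\lambda$. Hence $\gamma(0)=\gamma(1)=0$ and $0\le\gamma\le\lambda^3/4$. We also have
\begin{equation}
\label{3.2}
\beta'=\frac{\beta}{2-t}=\frac{\beta^2}{2\lambda}\ge\frac\lambda2,\qquad
\gamma'=\lambda(3\lambda-2\beta)\beta'=3\lambda^2\beta'-\beta^3 .
\end{equation}

\begin{lemma}
\label{L3}
Let $w\in C([0,1]:H^1(\rr))$. Suppose that for each $b\ge0$ the norms $\|e^{bx}w\|$ and $\|e^{bx}\p_xw\|$ are bounded on $[0,1]$, and $e^{bx}Pw\in L^\infty([0,1]:L^2(\rr))$. For $\lambda\ge1$ set $f=e^\phi w$ and
\begin{equation}
\label{3.3}
Q(t)=\int(x+3\lambda^2)f^2\,dx-3(2-t)\|\p_xf\|^2 .
\end{equation}
Then $Q$ is bounded, and
\begin{equation}
\label{3.4}
\int_0^1\big(2\lambda^2\|f\|^2+|Q|\big)\,dt\le\frac2\lambda\int_0^1\|e^\phi Pw\|^2\,dt+Q(1)-Q(0).
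\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f$ is a Lipschitz function of $t$ with values in the Schwartz space. Consider the operators
$$
A=\p_x^3+3\beta^2\p_x,\qquad \Gamma=x+3\lambda^2+3(2-t)\p_x^2 .
$$
Then $A$ is skew-symmetric, $\Gamma$ is symmetric, and $Q=\langle\Gamma f,f\rangle$. By \eqref{3.2}, the function $g=e^\phi Pw$ is given by
\begin{align*}
g&=(\p_t-\beta'x-\gamma')f+(\p_x-\beta)^3f\\
&=\p_tf+Af-(\beta'x+\gamma'+\beta^3+3\beta\p_x^2)f\\
&=\p_tf+Af-\beta'\,\Gamma f .
\end{align*}
The time derivative of $\Gamma$ is $\Gamma_t=-3\p_x^2$, and $[A,\Gamma]=[A,x]=3\p_x^2+3\beta^2$. Thus $\Gamma_t+[A,\Gamma]=3\beta^2$. Since $-2\langle Af,\Gamma f\rangle=\langle[A,\Gamma]f,f\rangle$, we obtain
\begin{equation}
\label{3.5}
\begin{aligned}
Q'&=\langle\Gamma_tf,f\rangle+2\langle-Af+\beta'\Gamma f+g,\,\Gamma f\rangle\\
&=3\beta^2\|f\|^2+2\beta'\|\Gamma f\|^2+2\langle g,\Gamma f\rangle .
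\end{aligned}
\end{equation}
Now $\beta\ge\lambda$, $2\beta'\ge\lambda$ and $2|\langle g,\Gamma f\rangle|\le\frac\lambda2\|\Gamma f\|^2+\frac2\lambda\|g\|^2$. Also $|Q|\le\frac12\|f\|^2+\frac12\|\Gamma f\|^2$. Therefore
$$
Q'+\frac2\lambda\|g\|^2\ge3\lambda^2\|f\|^2+\frac\lambda2\|\Gamma f\|^2\ge2\lambda^2\|f\|^2+|Q|,
$$
and integration in $t$ gives \eqref{3.4}.

In the general case we keep $\lambda$ fixed and mollify in $x$. Since $\lambda\le\beta\le2\lambda$,
\begin{equation}
\label{3.6}
(1+|x|)^n\,e^{\phi}\le c_{n,\lambda}(1+e^{3\lambda x}),\qquad n\ge0.
\end{equation}
In particular $Q$ is bounded. Let $w_\epsilon=\rho_\epsilon*w$, where $\rho_\epsilon\in C_0^\infty(\rr)$, $0<\epsilon\le 1$, is a standard mollifier. Convolution with a test function is bounded on each space $L^2(e^{2bx}dx)$. Hence, for every $j\ge0$ and $b\ge0$, the functions
$$
\p_x^jw_\epsilon=\rho_\epsilon^{(j)}*w,\qquad
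\p_t\p_x^jw_\epsilon=\rho_\epsilon^{(j)}*Pw-\rho_\epsilon^{(j+3)}*w
$$
belong to $L^\infty([0,1]:L^2(e^{2bx}dx))$. By \eqref{3.6}, $e^\phi w_\epsilon$ has the regularity assumed above, so \eqref{3.4} holds for $w_\epsilon$.

Convolution with $\rho_\epsilon$ commutes with $\p_x$ and $P$. On each $L^2(e^{2bx}dx)$ it is bounded uniformly in $\epsilon$ and tends strongly to the identity. The terms of \eqref{3.4} involve only $w$, $\p_xw$ and $Pw$, so by \eqref{3.6} and dominated convergence in $t$ they all pass to the limit as $\epsilon\downarrow0$.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T2}]
Below, $c$ and $c_1$ may depend on $w$ and on the bound $M$ for $a_0,\,a_1,\,\p_xa_1$, but not on $b$, $\lambda$ or $t$.

For $b\ge0$ the maximum of $bx-5x_+^{3/2}$ over $\rr$ is $4b^3/675$. The hypothesis thus gives
\begin{equation}
\label{4.1}
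N_b(0)+N_b(1)\le c\,e^{4b^3/675},\qquad b\ge0,
\end{equation}
and then Lemma \ref{L2} gives the crude bound
\begin{equation}
\label{4.2}
N_b(t)\le c\,e^{2b^3},\qquad b\ge0,\quad t\in[0,1].
\end{equation}
By \eqref{4.2}, \eqref{2.3} and the equation, $w$ satisfies the hypotheses of Lemma \ref{L3}. Let $f$ and $Q$ be as in that lemma.

We first absorb the integral on the right of \eqref{3.4}. Apply the inequality $y\le e^{\lambda y}$ to $y=x-251\lambda^2$. Since $2\beta+\lambda\le5\lambda$ and $2\gamma\le\lambda^3$, it follows from \eqref{4.2} that
$$
\int xf^2dx\le251\lambda^2\|f\|^2+e^{2\gamma-251\lambda^3}N_{2\beta+\lambda}(t)\le251\lambda^2\|f\|^2+c .
$$
Hence, by the definition \eqref{3.3} of $Q$,
$$
\|\p_xf\|^2\le\int(x+3\lambda^2)f^2dx-Q\le254\lambda^2\|f\|^2+|Q|+c .
$$
The equation \eqref{1.3} reads $e^\phi Pw=-a_1(\p_xf-\beta f)-a_0f$, so
$$
\|e^\phi Pw\|^2\le c_1\big(\lambda^2\|f\|^2+|Q|+1\big).
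$$
Inserting this in \eqref{3.4}, we find for $\lambda\ge\max\{1,2c_1\}$ that
\begin{equation}
\label{4.3}
\lambda^2\int_0^1\|f\|^2dt\le1+Q(1)-Q(0).
\end{equation}

Next we bound the right side of \eqref{4.3}. Recall that $f=e^{\lambda x}w$ at $t=0$ and $f=e^{2\lambda x}w$ at $t=1$. Using $x\le e^x$ in the first line below, and $-xe^{2\lambda x}\le1$ and \eqref{2.3} in the second, we have
\begin{align*}
Q(1)&\le N_{4\lambda+1}(1)+3\lambda^2N_{4\lambda}(1),\\
-Q(0)&\le N_0(0)+6\lambda^2N_{2\lambda}(0)+6N_{4\lambda}(0)^{1/2}\,\|\p_x^2w(\cdot,0)\|.
\end{align*}
Since $256/675<2/5$, \eqref{4.1} and \eqref{4.3} yield
\begin{equation}
\label{4.4}
\int_0^1\!\!\int e^{2\beta x+2\gamma}\,w^2\,dx\,dt\le c\,e^{4(4\lambda+1)^3/675}\le c\,e^{2\lambda^3/5}.
\end{equation}

Finally, for $1/2\le t\le4/5$ we have $4\lambda/3\le\beta\le5\lambda/3$, and so $2\gamma\ge4\lambda^3/9$. For any fixed $R>0$, \eqref{4.4} then gives
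$$
\int_{1/2}^{4/5}\!\int_{-R}^\infty w^2\,dx\,dt\le c\,\exp\Big(4\lambda R+\frac25\lambda^3-\frac49\lambda^3\Big),
$$
and the right side tends to $0$ as $\lambda\to\infty$. Thus $w$ vanishes on $\rr\times[1/2,4/5]$, and $w\equiv0$ by the last assertion of Lemma \ref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The difference $w=u_1-u_2$ solves \eqref{1.3} with
$$
a_1=u_2^k,\qquad a_0=\p_xu_1\sum_{j=0}^{k-1}u_1^j\,u_2^{k-1-j}.
$$
By the Sobolev embedding, $u_1,\,u_2,\,\p_xu_1,\,\p_xu_2$ are bounded on $\rr\times[0,1]$. So are $a_0$, $a_1$ and $\p_xa_1$, and Theorem \ref{T2} gives $u_1\equiv u_2$.
\end{proof}

\end{document}
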